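\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gkd}{\mathcal{G}_{k,d}}
\newcommand{\F}{\mathcal{F}_n}

\begin{document}

\title[Phase retrieval by approximating reflections]{Phase retrieval from random subspaces by approximating reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachoc and Ehler proved that the norms of the projections onto $O(d)$ random $k$-dimensional subspaces determine every signal in $\R^d$, up to sign, through a semidefinite feasibility problem. We give a short and self-contained proof. Recovery holds as soon as every hyperplane reflection is at distance less than one from the span of the projectors, and this condition follows from one application of the scalar Bernstein inequality and a union bound. The constants turn out to be independent of $k$. The same argument yields stability in the nuclear norm and covers complex signals.
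\end{abstract}

\maketitle

\section{Introduction}

In phase retrieval from subspace components, a signal $x\in\R^d$ is to be determined, up to its sign, from the norms of its orthogonal projections onto $k$-dimensional subspaces $V_1,\ldots,V_n$. The squared norms are linear in $xx^*$, so one may search for a positive semidefinite matrix that fits them. The main theorem of Bachoc and Ehler \cite[Theorem 5.1]{BE} states that, for $n\geq c_1d$ random subspaces, $xx^*$ is the only such matrix, for all $x$ at once and with probability at least $1-e^{-c_2n}$. It extends the results for $k=1$ in \cite{CSV,DH,CL}.

How much of the existing machinery does this theorem need? We shall see that the spectral theorem and a single concentration estimate suffice.

\smallskip
\noindent
\textbf{Earlier proofs:}
The proof in \cite{BE}, modeled on \cite{CL}, splits the error along the tangent space to the rank-one matrices at $xx^*$. It needs four probabilistic estimates: an upper bound on positive semidefinite matrices, a lower bound on matrices of rank two, and bounds on the two components of a dual certificate.

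A second route, developed for rank-one measurements in \cite{Tropp,KRT,KKRT}, is Mendelson's small ball method. It rests on a general inequality for empirical processes, proved by symmetrization, contraction, and bounded differences. One must supply a small ball estimate for each test matrix and a bound on the operator norm of a random sum, and a further step leads from trace minimization to feasibility \cite{KKRT}. For rank-one Gaussian measurements, Sun and Xu \cite{SX} recently obtained nuclear norm error bounds with explicit constants. They work with the signs of the eigenvalues of the error, as we do, but their probabilistic tool is a uniform deviation bound for an empirical process indexed by matrices. The papers \cite{KRT,KKRT,SX} also recover matrices of higher rank, which we do not attempt.

\smallskip
\noindent
\textbf{Deterministic step:}
If $X\succeq0$, then the error $H=X-xx^*$ has at most one negative eigenvalue. This is the basis of known null space criteria \cite{WXT,Chen,Kech}. Our point is to attach the certificate to the corresponding eigenvector $z$ of $H$ instead of the signal $x$. The reflection $I-2zz^*$ pairs with $H$ to give its full nuclear norm, so that a coarse approximation of the reflection is already a certificate. No tangent space and no isometry property is involved. The step is akin to the reduction of stable phase retrieval to orthogonal pairs of vectors \cite{AAFG,NPSY}.

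\smallskip
\noindent
\textbf{Random step:}
We group the subspaces in pairs and weight the two members of a pair according to which of them captures more of $z$. Such signed differences were used by Mroueh and Rosasco \cite{MR} as a spectral estimator in one-bit phase retrieval, and certificates with bounded weights, made uniform by a net, appear in \cite{CL}. By symmetry, our weights can be chosen so that the expected certificate is exactly the reflection. Everything else depends only on the distribution of one real random variable. In contrast to \cite{BE}, where $k$ is fixed, the constants are the same for all $1\leq k<d$.

\smallskip
\noindent
\textbf{Outline:}
Section \ref{sec:prelim} fixes the notation and states two textbook facts, whose proofs are recalled in Appendix \ref{app}. The theorem is stated and proved in Section \ref{sec:main}, which ends with noisy measurements. Section \ref{sec:complex} treats complex signals.

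\section{Random subspaces, nets, and Bernstein's inequality}\label{sec:prelim}

\subsection{The measurements}
Throughout, $1\leq k<d$; for $k=d$, the measurements reveal only $\|x\|$. Let $\Gkd$ be the set of $k$-dimensional subspaces of $\R^d$, let $\sigma_k$ be its orthogonally invariant probability measure, and let $P_V$ be the orthogonal projector onto $V$. The space $\mathscr{H}$ of symmetric $d\times d$ matrices carries the inner product $\langle X,Y\rangle=\trace(XY)$, the nuclear norm $\|\cdot\|_1$, and the operator norm $\|\cdot\|_\infty$, which satisfy $|\langle X,Y\rangle|\leq\|X\|_1\|Y\|_\infty$. Given $\{V_j\}_{j=1}^n\subset\Gkd$, we use the normalization of \cite{BE} and put
\begin{equation*}
A_j:=\frac dk P_{V_j},\qquad \F(X):=\big(\langle X,A_j\rangle\big)_{j=1}^n,\quad X\in\mathscr{H}.
\end{equation*}
Thus, $\F(xx^*)=\frac dk(\|P_{V_j}x\|^2)_{j=1}^n$. For $z\in S^{d-1}$, the reflection in $z^\perp$ is denoted by
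\begin{equation*}
R_z:=I-2zz^*.
\end{equation*}

\subsection{Two standard facts}
The following facts are of the kind found in \cite[Section 5.2]{Ver}.

\begin{lemma}[Nets]\label{lem:net}
There is a set $\mathcal{N}\subset S^{d-1}$ of at most $9^d$ points such that every unit vector is within distance $1/4$ of $\mathcal{N}$. It satisfies $\|M\|_\infty\leq2\max_{y\in\mathcal{N}}|y^*My|$ for all $M\in\mathscr{H}$.
\end{lemma}

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $U_1,\ldots,U_m$ be independent copies of a real random variable $U$ with $\E e^{|U|/K}\leq10$, where $K\geq1$. Then
\begin{equation*}
\mathbb{P}\Big(\Big|\frac1m\sum_{j=1}^mU_j-\E U\Big|>\frac18\Big)\leq2e^{-cm},
\end{equation*}
where $c\in(0,1)$ depends only on $K$.
\end{lemma}

\section{Signal reconstruction by semidefinite programming}\label{sec:main}

For $x\in\R^d$, consider the problem
\begin{equation}\label{eq:sdp}
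\text{find } X\in\mathscr{H}\quad\text{such that}\quad \F(X)=\F(xx^*),\quad X\succeq0.
\end{equation}
The following is \cite[Theorem 5.1]{BE}, with constants that no longer depend on $k$.

\begin{theorem}\label{th:main}
There are absolute constants $c_1,c_2>0$ with the following property. Let $1\leq k<d$ and $n\geq c_1d$, and let $V_1,\ldots,V_n$ be independent with distribution $\sigma_k$. Then, with probability at least $1-e^{-c_2n}$, simultaneously for all $x\in\R^d$, the only solution of \eqref{eq:sdp} is $xx^*$.
\end{theorem}

We begin with a deterministic condition for uniqueness.

\begin{proposition}\label{prop:det}
Suppose that, for each $z\in S^{d-1}$, some linear combination $Y$ of $A_1,\ldots,A_n$ satisfies $\|R_z-Y\|_\infty<1$. Then, for all $x\in\R^d$, the only solution of \eqref{eq:sdp} is $xx^*$.
\end{proposition}

\begin{proof}
Let $X$ be a solution, and let $h_1\leq\ldots\leq h_d$ be the eigenvalues of $H:=X-xx^*$. The quadratic form of $H$ is nonnegative on $x^\perp$, so that $h_2\geq0$. Since $\langle H,A_1\rangle=0$, the matrix $H$ is not positive definite, so that $h_1\leq0$. If $z$ is a unit eigenvector for $h_1$, then
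\begin{equation}\label{eq:sign}
\langle H,R_z\rangle=-h_1+h_2+\ldots+h_d=\|H\|_1.
\end{equation}
Take the matrix $Y$ that belongs to $z$. From $\F(H)=0$ we get $\langle H,Y\rangle=0$, and hence
\begin{equation*}
\|H\|_1=\langle H,R_z-Y\rangle\leq\|H\|_1\,\|R_z-Y\|_\infty.
\end{equation*}
This forces $H=0$.
\end{proof}

\begin{remark}
For $x\in S^{d-1}$, the certificate in \cite{BE} approximates $2I-2xx^*$. That matrix is orthogonal to all tangent directions $xv^*+vx^*$, which is why these need estimates of their own. In Proposition \ref{prop:det}, they play no special role: for a unit vector $v\perp x$, the direction $xv^*+vx^*$ is detected by $z=(x-v)/\sqrt2$.
\end{remark}

\subsection{Moment estimates for a single measurement}
Let $\kappa:=\sqrt{kd/(d-k)}$, and note that $\kappa\geq1$. This is the factor that brings the fluctuations of a measurement to order one.

\begin{lemma}\label{lem:scalar}
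Let $V$ have distribution $\sigma_k$, and let $y\in S^{d-1}$. The distribution of $\xi:=\kappa\big(\frac dk\|P_Vy\|^2-1\big)$ does not depend on $y$, and
\begin{equation*}
\E\xi=0,\qquad \E e^{|\xi|/4}\leq3,\qquad \E|\xi|\geq10^{-3}.
\end{equation*}
\end{lemma}

\begin{proof}
By invariance, we may instead fix $V$ as a coordinate subspace and take $y=g/\|g\|$, where $g$ is a standard Gaussian vector. The diagonal matrix $\frac\kappa d(\frac dkP_V-I)$ has entries $q_i$ with $\sum_iq_i=0$ and $\sum_iq_i^2=\frac{\kappa^2}{d^2}(\frac{d^2}{k}-d)=1$. We have
\begin{equation*}
G:=\sum_{i=1}^dq_i(g_i^2-1)=\sum_{i=1}^dq_ig_i^2=\frac{\|g\|^2}{d}\,\xi.
\end{equation*}
Since $\|g\|$ is independent of $y$, with $\E\|g\|^2=d$ and $\E\|g\|^4=d(d+2)$, it follows that
\begin{equation*}
\xi=\E(G\mid y),\qquad \E\xi=0,\qquad \E\xi^2=\frac{d}{d+2}\,\E G^2=\frac{2d}{d+2}\geq1.
\end{equation*}
For $|s|\leq1/4$, the series of the logarithm gives $\E e^{s(g_i^2-1)}=e^{-s}(1-2s)^{-1/2}\leq e^{2s^2}$. By Jensen's inequality, $\E e^{\pm\xi/4}\leq\E e^{\pm G/4}\leq e^{1/8}$, so that $\E e^{|\xi|/4}\leq2e^{1/8}\leq3$. Finally, $e^t\geq1+t^3/6$ for $t\geq0$ yields $\E|\xi|^3\leq768$, and the Cauchy--Schwarz inequality gives $1\leq(\E\xi^2)^2\leq\E|\xi|\,\E|\xi|^3$.
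\end{proof}

\subsection{An unbiased estimator of the reflection $R_z$}
Let $V_1,\ldots,V_n$ be independent with distribution $\sigma_k$, where $n\geq2$, and put $m:=\lfloor n/2\rfloor\geq n/3$. For $y\in S^{d-1}$, the variables $\xi_j(y):=\kappa(y^*A_jy-1)$ are independent copies of $\xi$. The differences
\begin{equation*}
D_j:=\kappa(A_j-A_{m+j}),\qquad j=1,\ldots,m,
\end{equation*}
have trace zero and satisfy $y^*D_jy=\xi_j(y)-\xi_{m+j}(y)$. The number $\mu:=\E|y^*D_jy|$ depends neither on $y$ nor on $j$. Conditioning on $\xi_j(y)$ and using Jensen's inequality, we see that $\mu\geq\E|\xi|\geq10^{-3}$. For $z\in S^{d-1}$, define
\begin{equation}\label{eq:cert}
Y_z:=\frac1m\sum_{j=1}^mW_j(z),\qquad W_j(z):=\frac{d-2}{d}\,A_j-\frac{2(d-1)}{d\mu}\,\sgn(z^*D_jz)\,D_j.
\end{equation}
The summands are independent and identically distributed, and $Y_z$ is a linear combination of $A_1,\ldots,A_n$.

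\begin{lemma}\label{lem:cert}
For all $y,z\in S^{d-1}$, we have
\begin{equation*}
\E W_j(z)=R_z\qquad\text{and}\qquad \E\exp\big(10^{-4}\,|y^*W_j(z)y|\big)\leq10.
\end{equation*}
\end{lemma}

\begin{proof}
The matrix $M:=\E\big(\sgn(z^*D_jz)D_j\big)$ commutes with every orthogonal map that fixes $z$, so it is a linear combination of $zz^*$ and $I$. The two conditions $\trace(M)=0$ and $z^*Mz=\mu$ give $M=\frac{\mu}{d-1}(d\,zz^*-I)$. Since $\E A_j=I$, we obtain
\begin{equation*}
\E W_j(z)=\frac{d-2}{d}\,I-\frac2d\,(d\,zz^*-I)=R_z.
\end{equation*}
Moreover, $\kappa\geq1$ and $2/\mu\leq2000$ imply
\begin{equation*}
|y^*W_j(z)y|\leq1+2001\big(|\xi_j(y)|+|\xi_{m+j}(y)|\big).
\end{equation*}
By independence and Lemma \ref{lem:scalar}, the exponential moment is at most $9\exp(10^{-4})\leq10$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\mathcal{N}$ be the net of Lemma \ref{lem:net}. For fixed $y,w\in\mathcal{N}$, Lemma \ref{lem:cert} allows us to apply Bernstein's inequality to $U_j=y^*W_j(w)y$ with $K=10^4$. A union bound shows that
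\begin{equation}\label{eq:event}
|y^*(Y_w-R_w)y|\leq\frac18\qquad\text{for all } y,w\in\mathcal{N},
\end{equation}
except with probability at most $2\cdot81^de^{-cm}\leq e^{5d-cn/3}$, where $c$ is absolute. With $c_1:=30/c$ and $c_2:=c/6$, this is at most $e^{-c_2n}$ whenever $n\geq c_1d$.

Assume \eqref{eq:event}. By Lemma \ref{lem:net}, $\|Y_w-R_w\|_\infty\leq1/4$ for all $w\in\mathcal{N}$. Given $z\in S^{d-1}$, choose $w\in\mathcal{N}$ with $\|z-w\|\leq1/4$. The matrix $zz^*-ww^*$ has rank at most two, trace zero, and squared Frobenius norm $2-2|z^*w|^2$. Its operator norm is therefore $(1-|z^*w|^2)^{1/2}\leq\|z-w\|$, and
\begin{equation}\label{eq:approx}
\|R_z-Y_w\|_\infty\leq\|R_z-R_w\|_\infty+\|R_w-Y_w\|_\infty\leq\frac12+\frac14=\frac34.
\end{equation}
Proposition \ref{prop:det} completes the proof. \qed

\subsection{Noisy measurements}
Stability requires no further probabilistic estimate. Since the nuclear norm dominates the Frobenius norm and $\kappa^2\leq k(k+1)$, the next result contains the bound of \cite[Theorem 5.11]{BE}.

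\begin{theorem}\label{th:stable}
There is an absolute constant $C$ such that, on the event \eqref{eq:event},
\begin{equation}\label{eq:lower}
\|X-xx^*\|_1\leq\frac{C\kappa}{n}\,\|\F(X-xx^*)\|_{\ell_1}\qquad\text{for all } x\in\R^d \text{ and } X\succeq0.
\end{equation}
In particular, if $f=\F(xx^*)+\omega$ with $\omega\in\R^n$, then every minimizer $\hat X$ of $\|\F(X)-f\|_{\ell_1}$ over $X\succeq0$ satisfies $\|\hat X-xx^*\|_1\leq2C\kappa\|\omega\|_{\ell_1}/n$.
\end{theorem}

\begin{proof}
Let $H$, $h_1$, and $z$ be defined as in the proof of Proposition \ref{prop:det}, and choose $w$ as in \eqref{eq:approx}. By \eqref{eq:cert}, $Y_w=\sum_j\lambda_jA_j$ with $|\lambda_j|\leq2001\kappa/m\leq6003\kappa/n$. If $h_1\leq0$, then \eqref{eq:sign} holds, so that
\begin{equation*}
\frac14\|H\|_1\leq\langle H,Y_w\rangle\leq\frac{6003\kappa}{n}\,\|\F(H)\|_{\ell_1}.
\end{equation*}
This is \eqref{eq:lower} with $C=4\cdot6003$. If $h_1>0$, write $H=(H-h_1I)+h_1I$. The inequality holds for the first summand by the previous case, applied with $x=0$, and for the second because $\|\F(I)\|_{\ell_1}=n\|I\|_1$. Both of its sides are additive on positive semidefinite matrices, so it holds for $H$. For the last claim, minimality gives $\|\F(\hat X)-f\|_{\ell_1}\leq\|\omega\|_{\ell_1}$, and hence $\|\F(\hat X-xx^*)\|_{\ell_1}\leq2\|\omega\|_{\ell_1}$.
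\end{proof}

\section{Modifications for complex signals}\label{sec:complex}

Theorems \ref{th:main} and \ref{th:stable} also hold for $x\in\C^d$, Hermitian matrices, and complex subspaces drawn from the unitarily invariant measure. Proposition \ref{prop:det} is unchanged. The unit sphere of $\C^d$ is $S^{2d-1}$, and $\|P_Vy\|^2$ is distributed as in the real case with parameters $(2k,2d)$. Lemma \ref{lem:scalar} therefore applies with $\sqrt2\,\kappa$ in place of $\kappa$. In Lemma \ref{lem:cert}, one uses the unitary maps that fix $z$, and the coefficients in \eqref{eq:cert} keep their form. The net now has at most $9^{2d}$ points, which doubles $c_1$.

\appendix
\section{Proofs of Lemmas \ref{lem:net} and \ref{lem:bernstein}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:net}]
Let $\mathcal{N}$ be a maximal set of unit vectors with mutual distances greater than $1/4$. The balls of radius $1/8$ around its points are disjoint and lie in a ball of radius $9/8$, so that $|\mathcal{N}|\leq9^d$. By maximality, every unit vector $z$ is within distance $1/4$ of some $y\in\mathcal{N}$. Choose $z$ with $|z^*Mz|=\|M\|_\infty$. Then
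\begin{equation*}
\|M\|_\infty-|y^*My|\leq|(z-y)^*Mz+y^*M(z-y)|\leq\tfrac12\|M\|_\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
We have $e^t\leq1+t+\frac12t^2e^{|t|}$ for real $t$, and $U^2\leq8K^2e^{|U|/(2K)}$. For $|s|\leq1/(2K)$, these give
\begin{equation*}
\E e^{sU}\leq1+s\,\E U+40K^2s^2\leq\exp(s\,\E U+40K^2s^2).
\end{equation*}
By Markov's inequality with $s=\pm1/(640K^2)$, each of the two tails has probability at most $\exp\big(m(40K^2s^2-|s|/8)\big)=\exp\big(-m/(10240K^2)\big)$.
\end{proof}

\end{document}
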